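# A short proof that Milnor's triple linking number is a degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koytcheff proved that the triple linking number of a string link is the degree of a Gauss map from $S^6$ to a quotient of $(S^2)^3$, and that it is produced by a Pontrjagin–Thom collapse over the space of string links. We prove both theorems directly from Milnor's definition. The glued configuration space, left uncompactified, is an open subset of $\mathbb R^6$. The preimages of one point under the Gauss map are the terms that make up the relevant coefficient in the Magnus expansion of a longitude.

## 1. Introduction

### Previous results

Theorems A and B below are Theorems 1 and 2 of Koytcheff [K]. His proof has five ingredients:

1. the theorem that configuration space integrals realize all finite-type invariants of string links (see [KMV]);
2. Mellor's formula for the weight systems of Milnor invariants [Me];
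3. an evaluation on four test links, which removes a lower-order ambiguity;
4. Axelrod–Singer compactifications, glued as manifolds with faces;
5. for Theorem B, a neat embedding of the glued bundle and a comparison of the collapse map with fibre integration.

The later treatments [K2, KV] also use compactified configuration spaces and graph complexes.

Counting preimages of vertical directions in a glued configuration space is the method of Polyak and Viro [PV], who applied it to the Casson knot invariant. Crossing formulas for $\mu_{123}$ are due to Polyak [P]; see also Kravchenko and Polyak [KP], who identify such formulas with Milnor invariants by skein relations. The closest work to ours is that of Okuhara and Sakai [OS]. Following Brooks and Komendarczyk [BK], they localize the integrals at crossings and recover Polyak's formula. They start from the integral expression for $\mu_{123}$, which is the main thing to be proved here.

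### What is new

The contribution is a proof, for the same Gauss map and the same cohomology class, that uses none of ingredients 1–5 and quotes no crossing formula. It rests on three observations.

- Continuing polar coordinates to negative radius embeds the glued space openly in $\mathbb R^6$, continuously in the link. This makes explicit a homeomorphism noted for a single link in [K, §5]. It supplies the sphere, all the signs, and the Pontrjagin–Thom collapse.
- One elementary estimate replaces the compactification.
- At the value (down, down, up), the preimages match the Magnus expansion term by term. No lower-order ambiguity arises.

There are two small additions to [K]. The collapse already exists on the sixth suspension of the link space. We also compute the degree on the second component considered there: it is $\mu_{123}-\mathrm{lk}_{13}$.

Beyond the definition of $\mu_{123}$, we use only general position and textbook facts about degree, fundamental classes and Thom classes. Cohomology has integer coefficients.

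## 2. Definitions and statements

Write $Q=(S^2)^3$, $e=(0,0,1)$ and $[w]=w/|w|$. The *height* of a vector is its third coordinate.

### String links

Fix $R>0$, and let $v_i^\pm=[(2-i,\pm1,0)]$ for $i=1,2,3$. As in [K], a *string link* is a smooth embedding $L=(\gamma_1,\gamma_2,\gamma_3)$ of three lines in $\mathbb R^3$ such that

$$|\gamma_i(t)|\le R\ \text{ for }|t|\le R,\qquad \gamma_i(t)=|t|\,v_i^\pm\ \text{ for }\pm t\ge R .$$

Let $\mathcal L$ be the space of string links, with the $C^\infty$ topology. Since the six directions are distinct,

$$|\gamma_k(s)-\gamma_i(t)|\to\infty\quad\text{as }|s|+|t|\to\infty\qquad(i\ne k),\tag{1}$$

uniformly in $L$.

### The triple linking number

Let $\pi$ be the fundamental group of the complement, based above the link. Let $m_i$ be the positive meridian at the incoming end of strand $i$, and let $\ell_3$ be the longitude of strand 3. These loops are joined to the base point from above.

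Milnor's definition [Mi, HL] is as follows. The quotient $\pi/[\pi,[\pi,\pi]]$ is the free nilpotent group of class two on $m_1,m_2,m_3$. The integer $\mu_{123}(L)$ is the coefficient of $X_1X_2$ in the image of $\ell_3$ under the Magnus expansion $m_i\mapsto1+X_i$.

We discard the monomials that cannot affect this coefficient. Let $\Lambda=\mathbb Z\langle X,Y\rangle/(X^2,Y^2,YX)$, a ring with basis $1,X,Y,XY$. The Magnus expansion becomes a homomorphism

$$\rho:\pi\to\Lambda^\times,\qquad m_1\mapsto1+X,\quad m_2\mapsto1+Y,\quad m_3\mapsto1,$$

and $\mu_{123}(L)$ is the coefficient of $XY$ in $\rho(\ell_3)$.

### The glued space and its Gauss map

Define the space of tripods

$$T=\{(t,x,u)\in\mathbb R^3\times\mathbb R^3\times Q:\ x-\gamma_i(t_i)=r_iu_i\text{ with }r_i\ge0,\ i=1,2,3\}.$$

Thus $u_i$ is the direction from $\gamma_i(t_i)$ to $x$, and it is arbitrary when these points coincide. The boundary of $T$ consists of the three disjoint faces $r_k=0$.

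For each $k$, let $i<j$ be the other two indices, and put

$$P_k=\{(t_i,s_i,t_j,s_j,u_k)\in\mathbb R^4\times S^2:\ s_i\le s_j\}.$$

On $P_k$ define

$$u_i=[\gamma_k(s_i)-\gamma_i(t_i)],\qquad u_j=[\gamma_k(s_j)-\gamma_j(t_j)].$$

Glue the face $s_i=s_j$ of $P_k$ to the face $r_k=0$ of $T$ by setting $t_k=s_i=s_j$. Call the resulting 6-manifold $W_L$. The triples $u$ agree on the glued faces, so they define the *Gauss map*

$$G:W_L\to Q.$$

Gluing for all $L$ at once gives a space $E\to\mathcal L$ with fibres $W_L$, and a map $G:E\to Q$.

The pieces $T,P_1,P_2,P_3$ are the four pieces of [K], for the diagrams called $T,L,M,R$ there, with their faces at infinity deleted. The map $G$ is the one used there. In the notation of [K], $W_L=F_g\setminus\partial F_g$ and $E=E_g\setminus\partial E_g$.

**Theorem A.** *There are a closed five-dimensional semialgebraic set $\mathcal D\subset Q$, independent of $L$, and open embeddings $h_L:W_L\to\mathbb R^6\subset S^6$, such that $G\circ h_L^{-1}$, extended by the base point, is a continuous map*

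$$\Phi_L:S^6\to Q/\mathcal D.$$

*Let $B$ be any small open ball in the component of $Q\setminus\mathcal D$ containing $(e,-e,-e)$. Let $q:Q/\mathcal D\to S^6$ collapse the complement of $B$, and let $\alpha\in H^6(Q/\mathcal D)$ be the pullback of the orientation class. Then $\alpha$ pulls back to a generator of $H^6(Q)$, and*

$$\mu_{123}(L)=\langle\Phi_L^*\alpha,[S^6]\rangle=\deg(q\circ\Phi_L).$$

### The collapse map

For a space $V$ over $\mathcal L$, let $V^\bullet=V\cup\{*\}$, where the open neighbourhoods of $*$ are the complements of the closed sets that are proper over $\mathcal L$. If $V$ is open in a bundle $\overline V\to\mathcal L$ with compact Hausdorff fibre, then $V^\bullet=\overline V/(\overline V\setminus V)$. For example, $(\mathcal L\times\mathbb R^n)^\bullet=\Sigma^n\mathcal L_+$.

A *tube* is a tubular neighbourhood of a fibrewise embedding of $E$. That is, it is a vector bundle $\nu\to E$ of rank $n-6$ with a fibrewise smooth open embedding $\nu\subset\mathcal L\times\mathbb R^n$ over $\mathcal L$. We orient $W_L$ by $h_L$, and orient $\nu$ so that this embedding preserves orientation. Collapsing the complement of the tube gives

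$$\tau:\Sigma^n\mathcal L_+\to\nu^\bullet .$$

The interior of the tubular neighbourhood used in [K] is a tube with $n=M+N$. For that tube, $\nu^\bullet$ is the space $E_g^\nu/\partial E_g^\nu$ of [K].

**Theorem B.** *Tubes exist for every $n\ge6$. The Gauss map extends to $E^\bullet\to Q/\mathcal D$; let $\beta$ be the pullback of $\alpha$. For every tube, with Thom class $\theta$,*

$$\tau^*(\beta\smile\theta)=\mu_{123}\quad\text{in}\quad\widetilde H^n(\Sigma^n\mathcal L_+)=H^0(\mathcal L).$$

*The collapse defines a stable map from $\Sigma^{\infty+6}\mathcal L_+$ to the Thom spectrum of the stable normal bundle, modulo its boundary. This stable map is independent of the tube and of $n$.*

## 3. Proof of Theorem A

### Step 1. The glued space is open in $\mathbb R^6$

Let $\delta$ be one third of the least distance between different strands. By (1), it is positive and continuous in $L$. The three sets

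$$N_k=P_k\cup\{r_k\le\delta\}\subset W_L$$

are disjoint. On $\{r_k\le\delta\}$ use the polar coordinates $(t,r_k,u_k)$. Extend them over $P_k$ by

$$t_k=s_j,\qquad r_k=s_i-s_j\le0 .$$

This identifies $N_k$ with $\mathbb R^3\times(-\infty,\delta]\times S^2$, and smooths the gluing.

Fix an increasing diffeomorphism $f:(-\infty,1]\to(0,1]$ that is the identity near $1$. Define

$$h_L=\big(t,\ \gamma_k(t_k)+\delta f(r_k/\delta)\,u_k\big)\ \text{ on }N_k,\qquad h_L=(t,x)\ \text{ elsewhere}.$$

We have only reparametrized the radius, so $h_L$ is a diffeomorphism onto the open set

$$\{(t,x)\in\mathbb R^6:\ x\ne\gamma_k(t_k)\text{ for }k=1,2,3\}.$$

Both $h_L$ and its inverse are continuous in $L$. Hence the $h_L$ form an open embedding $h:E\to\mathcal L\times\mathbb R^6$.

Let $\omega$ be the area form in the variable $u_k$. The permutation $(i,j,k)$ has sign $(-1)^{k+1}$. So the orientation that $h_L$ induces on $P_k$ is

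$$dt_1\,dt_2\,dt_3\,dr_k\,\omega=(-1)^{k+1}\,dt_i\,dt_j\,ds_j\,ds_i\,\omega=(-1)^{k+1}\,(dt_i\,ds_i)(dt_j\,ds_j)\,\omega.\tag{2}$$

### Step 2. Behaviour at infinity

Let $C_2\subset S^2$ be the horizontal equator. Let $C_1$ and $C_3$ be its closed halves with first coordinate $\le0$ and $\ge0$ respectively. Call $u\in Q$ *mixed* if one $u_i$ has positive height and another has negative height. Let $\mathcal D$ be the set of $u$ such that either

- **(a)** $u_i\in C_i$ for some $i$, or
- **(b)** $u$ is not mixed, and $\det(u_1\times v_1^\pm,\,u_2\times v_2^\pm,\,u_3\times v_3^\pm)=0$ for one of the eight choices of signs.

Each determinant is analytic on the connected manifold $Q$ and is nonzero at $(e,e,e\times v_3^\pm)$. So $\mathcal D$ is a closed semialgebraic set of dimension five.

**Lemma.** *Consider a sequence in $E$ whose coordinates, $(t,x)$ or $(t_i,s_i,t_j,s_j)$, tend to infinity in norm. If its Gauss images $u$ converge to $\bar u$, then $\bar u\in\mathcal D$.*

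*Proof.* We pass to subsequences freely.

If $|s|+|t|\to\infty$, the vector $\gamma_k(s)-\gamma_i(t)$ has bounded height, and its length tends to infinity by (1). Its first coordinate is bounded above if $i=1$ and bounded below if $i=3$. So its limiting direction lies in $C_i$. This gives (a) for sequences in $P_k$. The same reasoning, applied to $x-\gamma_i(t_i)$, gives (a) for sequences in $T$ with $x$ bounded.

It remains to treat sequences in $T$ with $|x|\to\infty$. We may assume that $[x]\to\xi$ and that each $t_i$ has constant sign. Let $v_i$ be the corresponding $v_i^\pm$. The point $x=\gamma_i(t_i)+r_iu_i$ lies within distance $R$ of the span of $u_i$ and $v_i$, so

$$|x\cdot(u_i\times v_i)|\le R.$$

Dividing by $|x|$ shows that $\xi$ is orthogonal to all three vectors $\bar u_i\times v_i$. Their determinant therefore vanishes.

Suppose $\bar u$ were mixed, with $\bar u_i$ pointing up and $\bar u_j$ pointing down. Then

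$$\gamma_j(t_j)-\gamma_i(t_i)=r_iu_i-r_ju_j$$

would eventually have height at least $c(r_i+r_j)$, for some $c>0$. Its height is at most $2R$, so $r_i$ and $r_j$ would be bounded. Then $t_i$ would be bounded by (1), and so would $x$, a contradiction. Thus (b) holds. ∎

Define $\Phi:\mathcal L\times S^6\to Q/\mathcal D$ to be $G\circ h^{-1}$ on the open set $h(E)$ and the base point elsewhere. Suppose a sequence in $h(E)$ converges to a point outside $h(E)$. Its coordinates in $E$ must tend to infinity, since otherwise a subsequence would converge in $E$. By the Lemma and the compactness of $Q$, its Gauss images approach $\mathcal D$. So $\Phi$ is continuous.

The composite $Q\to Q/\mathcal D\to S^6$ has degree one, so $\alpha$ pulls back to a generator. Also $\langle\Phi_L^*\alpha,[S^6]\rangle=\deg(q\circ\Phi_L)$ by definition. By homotopy invariance, this degree is unchanged by isotopies of $L$, and by shrinking or moving $B$ within $Q\setminus\mathcal D$.

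### Step 3. Counting preimages

Let $H_+$ and $H_-$ be the open upper and lower hemispheres. The set

$$U=\big(H_+\times H_-\times(S^2\setminus C_3)\big)\ \cup\ \big((S^2\setminus C_1)\times H_-\times H_+\big)$$

is a union of two overlapping connected sets. Its points are mixed and fail (a), so it misses $\mathcal D$. It contains both $(e,-e,-e)$ and

$$a=(-e,-e,e).$$

We may therefore centre $B$ at $a$. After an isotopy, we may also assume that the vertical projection of $L$ is a regular diagram.

A preimage of $a$ in $T$ would give a triple point of the diagram, so there is none. All preimages thus lie in the interiors of the $P_k$. There the equation $u_i=-e$ says that strand $k$ passes under strand $i$, and $u_i=e$ says that it passes over. The free coordinate $u_k$ must equal $a_k$. So the preimages in $P_k$ are the pairs of crossings $c,c'$, met in this order along strand $k$, of the following kinds.

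| $k$ | at $c$, strand $k$ passes | at $c'$, strand $k$ passes |
|---|---|---|
| 1 | under strand 2 | over strand 3 |
| 2 | under strand 1 | over strand 3 |
| 3 | under strand 1 | under strand 2 |

At a crossing, the map $(t,s)\mapsto[\gamma_k(s)-\gamma_i(t)]$ has local degree

$$\operatorname{sign}\det(\gamma_k-\gamma_i,\,-\gamma_i',\,\gamma_k')=\operatorname{sign}\det(e,\,\gamma'_{\rm over},\,\gamma'_{\rm under}),$$

which is the usual crossing sign $\varepsilon$. Let $A_k$ be the sum of $\varepsilon(c)\varepsilon(c')$ over the pairs in row $k$. Permuting the factors of $Q$ preserves orientation, so (2) gives

$$\deg(q\circ\Phi_L)=A_1-A_2+A_3.\tag{3}$$

### Step 4. Expanding the longitude

Take a point $p$ on strand $k$. Let $\lambda$ be the loop that runs just above the strand from its incoming end to $p$, with both ends joined to the base point from above. Sliding $m_k$ along the strand shows that the meridian at $p$ is $\lambda^{-1}m_k\lambda$. Pulling $\lambda$ upwards shows that it is the ordered product

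$$\lambda=\prod_c m_c^{\varepsilon(c)}$$

over the undercrossings $c$ that precede $p$, where $m_c$ is the meridian of the arc passing over at $c$. These are the usual Wirtinger formulas.

Conjugation in $\Lambda$ does not change linear terms. Hence

$$\rho(\lambda)\equiv1+\kappa_1X+\kappa_2Y\pmod{XY},$$

where $\kappa_i$ is the signed number of times strand $k$ passes under strand $i$ before $p$. Since $X^2=Y^2=YX=0$, the meridian at $p$, raised to the power $\varepsilon=\pm1$, has image

$$1+\varepsilon(X+\kappa_2XY)\ \ (k=1),\qquad 1+\varepsilon(Y-\kappa_1XY)\ \ (k=2),\qquad 1\ \ (k=3).\tag{4}$$

Up to a power of $m_3$, which $\rho$ kills, $\ell_3$ is the loop $\lambda$ for the whole of strand 3. So $\rho(\ell_3)$ is an ordered product of factors (4), one for each crossing at which a strand $k$ passes over strand 3. The monomial $XY$ arises in this product in three ways.

- The terms $\varepsilon\kappa_2XY$ count the pairs in which strand 1 passes under 2 and later over 3. They contribute $A_1$.
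- The terms $-\varepsilon\kappa_1XY$ count the pairs in which strand 2 passes under 1 and later over 3. They contribute $-A_2$.
- The products of a term $\varepsilon X$ with a later term $\varepsilon'Y$ count the pairs in which strand 3 passes under 1 and later under 2. They contribute $A_3$.

Thus $\mu_{123}(L)=A_1-A_2+A_3$. Together with (3), this proves Theorem A. ∎

## 4. Proof of Theorem B

**Existence.** By Step 1, $h\times\mathrm{id}:E\times\mathbb R^{n-6}\to\mathcal L\times\mathbb R^n$ is a tube for every $n\ge6$. By Step 2, $\Phi$ descends to a map $E^\bullet\to Q/\mathcal D$ extending $G$.

**The formula.** Let $Z=G^{-1}(a)\subset E$. It is proper over $\mathcal L$, because $h(Z)=\Phi^{-1}(a)$ is closed in $\mathcal L\times S^6$. The class $\alpha$ comes by excision from the orientation class in $H^6(Q,Q\setminus\{a\})$. So we may regard $\beta$ as a class in $H^6(E,E\setminus Z)$. For any tube, $\beta\smile\theta$ then lies in $H^n(\nu,\nu\setminus Z)$, which maps by excision to $\widetilde H^n(\nu^\bullet)$.

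A class in $H^0(\mathcal L)$ is determined by its values at points. Fix $L$, let $\nu_L$ be the part of $\nu$ over $W_L$, and let $K$ be the compact set $Z\cap W_L$. An oriented manifold $V\supset K$ has a unique class $[V]_K\in H_{\dim V}(V,V\setminus K)$ that restricts to the local orientation at each point of $K$ [H, Lemma 3.27].

The collapse is the identity on $\nu_L$, so it sends $[S^n]$ to $[\nu_L]_K$. Capping with $\theta$ and projecting sends $[\nu_L]_K$ to $[W_L]_K$: at each point of $K$, this is our orientation convention for $\nu$. Therefore

$$\tau^*(\beta\smile\theta)(L)=\langle\beta,[W_L]_K\rangle .$$

The right side does not involve the tube. For the tube $h$, with $n=6$, the left side is $\langle\Phi_L^*\alpha,[S^6]\rangle$. This equals $\mu_{123}(L)$ by Theorem A.

**Stabilization.** Replacing $\nu$ by $\nu\times\mathbb R$ suspends $\tau$, so each tube defines a stable map. Independence of the tube is the usual uniqueness argument for tubular neighbourhoods, which we recall with $\mathcal L$ suppressed from the notation.

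Given tubes $\iota_0,\iota_1$ in $\mathbb R^{n_0},\mathbb R^{n_1}$, stabilize both to $\mathbb R^{n_0}\times\mathbb R^{n_1}$. For a normal vector $w$ at $p\in E$, apply the shear

$$(w,y)\mapsto\big(\iota_0(w),\,y+s\,\iota_1(p)\big),\qquad0\le s\le1,$$

to the first tube, and the corresponding shear to the second. The two tubes now have the same zero section. Shrink the first into the second, and deform the resulting inclusion $\varphi$ to a bundle isomorphism through the maps $w\mapsto\varphi(sw)/s$, letting $s\to0$. A deformation of tubes gives a homotopy of collapse maps. So the two collapses agree stably, under this isomorphism of normal bundles. ∎

## 5. Two complements

**The choice of $\mathcal D$.** In [K], the degenerate set is the image of the faces at infinity. It consists of the limits considered in the Lemma, so it is contained in our $\mathcal D$. Step 2 proves continuity for any closed set containing these limits, and $q\circ\Phi_L$ does not depend on that set as long as it misses $B$. Both theorems therefore hold with Koytcheff's set as well.

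They also hold with his larger set $\widetilde{\mathcal D}$, which consists of the triples that satisfy (a) or are not mixed. (The half-equators $C_1,C_3$ are printed in the opposite order in [K]. The Lemma gives the order above for the stated directions $v_i^\pm$. The point $(e,-e,-e)$ chosen in [K] is unaffected.)

**The other component.** The complement of $\widetilde{\mathcal D}$ has two components: $U$, and its mirror image $U'$ in the horizontal plane. Koytcheff observed that the choice between them matters. In fact,

$$\deg(q\circ\Phi_L)=\mu_{123}(L)-\mathrm{lk}_{13}(L)\qquad\text{if }B\subset U'.$$

To see this, count the preimages of $(-e,e,e)\in U'$. The only change in Step 3 is that "under strand 2" becomes "over strand 2" in rows 1 and 3. Each pair in these rows contains one crossing $c$ of strand 1 over strand 3.

For fixed $c$, consider the projected path that follows strand 1 up to $c$ and strand 3 afterwards. The count changes by $\varepsilon(c)$ times the planar intersection number of this path with strand 2. The path comes in along $v_1^-$ and leaves along $v_3^+$, so that intersection number is $-1$. Summing over $c$ gives $-\sum_c\varepsilon(c)=-\mathrm{lk}_{13}(L)$.

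## References

- **[BK]** R. Brooks and R. Komendarczyk, *From integrals to combinatorial formulas of finite type invariants – a case study*, arXiv:2212.12792.
- **[HL]** N. Habegger and X.-S. Lin, *The classification of links up to link-homotopy*, J. Amer. Math. Soc. 3 (1990), 389–419.
- **[H]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- **[K]** R. Koytcheff, *The Milnor triple linking number of string links by cut-and-paste topology*, Algebr. Geom. Topol. 14 (2014), 1205–1247; arXiv:1209.6381.
- **[K2]** R. Koytcheff, *Bott–Taubes–Vassiliev cohomology classes by cut-and-paste topology*, arXiv:1512.06654.
- **[KMV]** R. Koytcheff, B. Munson and I. Volić, *Configuration space integrals and the cohomology of the space of homotopy string links*, arXiv:1109.0056.
- **[KV]** R. Koytcheff and I. Volić, *Milnor invariants of string links, trivalent trees, and configuration space integrals*, arXiv:1511.02768.
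- **[KP]** O. Kravchenko and M. Polyak, *Diassociative algebras and Milnor's invariants for tangles*, arXiv:1011.0117.
- **[Me]** B. Mellor, *Weight systems for Milnor invariants*, arXiv:math/0501280.
- **[Mi]** J. Milnor, *Isotopy of links*, in Algebraic Geometry and Topology, Princeton University Press, 1957, 280–306.
- **[OS]** Y. Okuhara and K. Sakai, *Polyak–Viro type formula for the Milnor triple linking number of link diagrams with multiple-crossings*, arXiv:2503.22440.
- **[P]** M. Polyak, *On Milnor's triple linking number*, C. R. Acad. Sci. Paris Sér. I Math. 325 (1997), 77–82.
- **[PV]** M. Polyak and O. Viro, *On the Casson knot invariant*, arXiv:math/9903158.
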